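\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}

\title[Constant Terms and the Mellin Transform]{Constant Terms and Green's Mellin Transform Formula}
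\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Green's product formulas for the exponential and logarithm of an abelian Anderson $A$-module, and of his Mellin transform formula for Carlitz zeta values. We identify the motivic maps in these formulas with constant terms of skew Laurent series. The product formulas then become truncations of the functional equations, and the Mellin transform becomes a telescoping sum. We also show that the formula for $\zeta_A(n)$ needs an additional hypothesis when $q-1$ divides $n$, and we determine this hypothesis exactly.
\end{abstract}

\subjclass[2010]{Primary 11G09; Secondary 11M38}
\keywords{Mellin transform, Anderson modules, $t$-motives, Carlitz zeta values}

\maketitle
\tableofcontents

\section{Introduction}
Among the oldest Mellin transforms in number theory is
\begin{equation}\label{E:classical}
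\int_0^\infty \frac{x^{s-1}}{e^x-1}\,dx=\Gamma(s)\zeta(s),\qquad \operatorname{Re}(s)>1.
\end{equation}
One proves it by expanding $1/(e^x-1)$ in a geometric series and integrating term by term. Green \cite{Gre22} found a counterpart of \eqref{E:classical} in characteristic $p$, and deduced it from product formulas valid for all abelian Anderson $A$-modules. The purpose of this paper is to prove both the counterpart and the product formulas in a similarly direct way.

We begin with the statement for zeta values. Let $n\geq1$, and let $M=\C_\infty[t]$ be the $t$-motive of $C^{\otimes n}$, the $n$th tensor power of the Carlitz module. An element of $M$ is also an additive polynomial on $\C_\infty^n$. Evaluation at a point $\bz$ is thus a linear form $\delta^M_{1,\bz}$ on $M$, and this form plays the part of the integral. The integrand is the entire function
\begin{equation}\label{E:W}
W=(-1)^{n-1}\frac{\tilde\pi^n}{(\theta-t)\,\omega_C^n},
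\end{equation}
where $\tilde\pi$ is the Carlitz period and $\omega_C$ is the Anderson--Thakur function. From now on $\Gamma(n)$ and $\zeta_A(n)$ are the Carlitz gamma and zeta values, and $p_k$ is the $k$th coordinate projection. Full definitions are in \S\ref{S:Mellin}.

\begin{theorem}\label{T:intro}
For every $\bz$ at which $\Log_{C^{\otimes n}}$ converges,
\[\delta^M_{1,\bz}(W)=p_n(\Log_{C^{\otimes n}}(\bz)).\]
Suppose that the Anderson--Thakur special point $Z_n$ is such a point. Then
\begin{equation}\label{E:Mellin}
\delta^M_{1,Z_n}(W)=\Gamma(n)\zeta_A(n)
\end{equation}
if and only if $(q-1)\nmid n$ or $\deg\Gamma(n)<nq/(q-1)$.
\end{theorem}

The hypotheses are satisfied for all $n\leq q^2$. For $n=1$ we have $Z_1=1$ and $W=u/\exp_C(u)$ with $u=\tilde\pi/(\theta-t)$, and \eqref{E:Mellin} is \cite[Thm.~1.1]{Gre22}.

In \cite[Cor.~5.11]{Gre22}, formula \eqref{E:Mellin} is stated under the convergence hypothesis alone. In that form it fails for some $n$, for instance for $q=2$ and $n=9$. The theorem of Anderson and Thakur used there provides a preimage of $Z_n$ under the exponential, and this preimage can differ from the sum of the logarithm series by a period. Theorem \ref{T:intro} proves the corollary in every case in which it is true. A variant that holds for all $n$ is in Remark \ref{R:all n}.

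The general product formulas \cite[Thm.~5.5, Cor.~5.7]{Gre22} are Theorem \ref{T:product} below. They are built from maps $\delta_0^M$ and $\delta_0^N$ on the motive and the dual motive of an Anderson module $\phi$, applied after inverting Frobenius. Our main observation is that these maps have the closed forms
\begin{equation}\label{E:key}
\delta_0^M(g)=[\,g\Exp_\phi]_0^\top,\qquad \delta_0^N(h)=[\Log_\phi h\,]_0,
\end{equation}
where $[\,\cdot\,]_0$ is the constant term of a Laurent series in $\tau$. With \eqref{E:key} in hand, the product formula for the logarithm says only that the identity $\Log_\phi\phi_b=d[b]\Log_\phi$ remains true in degrees at most $r$ when $\Log_\phi$ is cut off in degree $r$.

Green's proof goes in the other direction. He proves bilinearity laws for two motivic pairings, derives functional equations for them, and identifies them with $\Exp_\phi$ and $\Log_\phi$ by uniqueness. He then repeats the bilinearity calculation for partial sums and collects the boundary terms. Formula \eqref{E:key} and one truncation replace these steps. We also do without bases of the two motives having transposed Frobenius matrices, and hence without the hypothesis of $\Xi$-regularity on those matrices. (That the pairings can be defined without it is noted in \cite[Rem.~3.3]{Gre22}.) Gezmi\c{s} and Green have since obtained Mellin transform formulas for other uniformizable $t$-modules, first from the product formula \cite{GG24} and then from an analysis of Anderson generating functions and rigid analytic trivializations \cite{GG26a,GG26b}. We neither use nor reprove those extensions.

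Several of our ingredients have a history. Coefficient formulas involving inverse Frobenius go back to Anderson and Thakur in rank one \cite[\S0.3]{Tha93}, and to Angl\`es, Ngo Dac and Tavares Ribeiro \cite[Prop.~2.2]{ANT20} for logarithms of $t$-modules. Gazda and Maurischat \cite{GM25} pair the two motives by extracting a coefficient of a skew Laurent series, although they complete in $\tau^{-1}$ rather than in $\tau$. The suggestion that Mellin transform formulas might be derived from the functional equation of the logarithm is made in \cite[\S1.3]{GG24}. For $n=1$ our expansion of $W$ is known \cite[Rem.~5.13]{APT16}; see also \cite{Per14}. The description of $Z_n$ through the dual motive, and series like the $\cL$ of \S\ref{S:Mellin}, are familiar from \cite{CPY19,CGM21,GND20}.

Section \ref{S:Background} fixes notation. We prove \eqref{E:key} in Section \ref{S:Constant} and the product formulas in Section \ref{S:Product}. Section \ref{S:Mellin} contains the Mellin transform formula, including a proof of the Anderson--Thakur formula for power sums on which it depends. Section \ref{S:Exceptional} proves the ``only if'' part of Theorem \ref{T:intro}, and none of the identities relies on it.

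\section{Background on Anderson Modules and Their Motives}\label{S:Background}
Let $A$ be the ring of functions regular away from a point $\infty$ of a smooth, projective, geometrically connected curve over $\F_q$. Let $K=\Frac(A)$, and let $\C_\infty$ be the completed algebraic closure of the completion of $K$ at $\infty$. Fix an algebraically closed field $L$ with $K\subset L\subseteq\C_\infty$. Then $B=L\otimes_{\F_q}A$ is a domain, and the kernel $J$ of the multiplication map $B\to L$ is a maximal ideal, generated by the elements $1\otimes a-a\otimes1$.

We compute with matrices over the ring $L((\tau))$ of skew Laurent series, in which $\tau c=c^q\tau$. A superscript $(i)$ raises all coefficients from $L$ to the power $q^i$. For a matrix $U=\sum U_i\tau^i$ we put
\[[U]_0=U_0,\quad U_{\leq r}=\sum_{i\leq r}U_i\tau^i,\quad U_{>r}=U-U_{\leq r},\quad U(\bz)=\sum_i U_i\bz^{(i)}.\]

\begin{definition}
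An Anderson $A$-module of dimension $d$ is an $\F_q$-algebra homomorphism $\phi:A\to\Mat_d(L[\tau])$ such that, with $d[a]=[\phi_a]_0$, every matrix $d[a]-aI$ is nilpotent.
\end{definition}

The exponential $\Exp=\Exp_\phi=\sum_{i\geq0}Q_i\tau^i$ and the logarithm $\Log=\Log_\phi=\sum_{i\geq0}P_i\tau^i$ are the mutually inverse series with $Q_0=P_0=I$ and
\begin{equation}\label{E:functional}
\phi_a\Exp=\Exp d[a],\qquad \Log\phi_a=d[a]\Log\qquad(a\in A).
\end{equation}
The series $\Exp(\bz)$ converges for all $\bz\in\C_\infty^d$; see \cite{And86} and \cite[\S2.5]{HJ20}.

\begin{definition}
The motive and dual motive of $\phi$ are the modules of rows $M=\Mat_{1\times d}(L[\tau])$ and of columns $N=\Mat_{d\times1}(L[\tau])$, with the actions
\begin{equation}\label{E:actions}
\begin{aligned}
(c\otimes a)\cdot g&=c\,g\,\phi_a,&\qquad \tau(g)&=\tau g&\qquad&(g\in M),\\
(c\otimes a)\cdot h&=\phi_a\,h\,c,& \sigma(h)&=h\tau&&(h\in N).
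\end{aligned}
\end{equation}
Their standard bases are denoted $g_1,\dots,g_d$ and $h_1,\dots,h_d$.
\end{definition}

As in \cite{Gre22}, we assume that $\phi$ is abelian and $A$-finite, meaning that $M$ and $N$ are finitely generated and projective over $B$. (The two conditions are equivalent \cite{Mau21}.) In particular $M$ and $N$ are torsion free. The maps $\tau$ and $\sigma$ extend to semilinear bijections of $M_K=M\otimes_B\Frac(B)$ and $N_K=N\otimes_B\Frac(B)$.

\begin{definition}
For $g\in M$, $h\in N$ and $\bz\in L^d$, set
\[\delta_0^M(g)=[g]_0^\top,\quad \delta_0^N(h)=[h]_0,\quad \delta^M_{1,\bz}(g)=g(\bz),\quad \delta_1^N(h)=h(1).\]
\end{definition}

These are the maps of \cite[\S2]{Gre22}. The first two are $B$-linear if $c\otimes a$ acts on $L^d$ by $c\,d[a]^\top$ and by $c\,d[a]$, respectively. In both actions the elements of $J$ are nilpotent, so the elements of $B\setminus J$ are invertible. Hence $\delta_0^M$ and $\delta_0^N$ extend uniquely to $B$-linear maps on the localizations $M_{(J)}\subset M_K$ and $N_{(J)}\subset N_K$.

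\section{The Motivic Pairings via Constant Terms}\label{S:Constant}
In this section we prove \eqref{E:key} and read off the values of Green's pairings. Let $M'$ and $N'$ be the modules of rows and of columns of length $d$ over $L[\tau,\tau^{-1}]$, again with the actions \eqref{E:actions}.

\begin{proposition}\label{P:key}
There are $B$-linear inclusions $M\subset M'\subset M_{(J)}$ and $N\subset N'\subset N_{(J)}$, compatible with $\tau$ and $\sigma$. For $g\in M'$ and $h\in N'$ we have
\[\delta_0^M(g)=[\,g\Exp]_0^\top,\qquad \delta_0^N(h)=[\Log h\,]_0.\]
\end{proposition}

\begin{proof}
Choose $b\in A\setminus\F_q$ and put $s_i=(1\otimes b-b^{q^i}\otimes1)^d$, so that $s_i\notin J$ for $i\neq0$. Since $(d[b]-bI)^d=0$, we have $s_0M\subset\tau M$ and $s_0N\subset\sigma N$. Applying $\tau^{-i}$ in $M'$ and $\sigma^{-i}$ in $N'$ gives
\[s_{-i}\,\tau^{-i}M\subset\tau^{1-i}M,\qquad s_i\,\sigma^{-i}N\subset\sigma^{1-i}N.\]
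Thus each element of $M'$ or $N'$ is carried into $M$ or $N$ by some $s\notin J$. As $M'=\bigcup\tau^{-i}M$ is torsion free, $g\mapsto(s\cdot g)/s$ embeds it in $M_{(J)}$, and this embedding respects $\tau$ by semilinearity. The same applies to $N'$.

The right-hand sides of the two formulas are $B$-linear by \eqref{E:functional}. They agree with the left-hand sides on $M$ and $N$, because $Q_0=P_0=I$. Since $s$ acts invertibly on $L^d$, they agree on $M'$ and $N'$.
\end{proof}

The last step applies to any $B$-linear extension of $\delta_0^N$, so the analytic extension used in \cite{Gre22} takes the same values on $N'$. Substituting $g=\tau^{-i}g_k$ and $h=h_k\tau^{-i}$, we obtain the coefficient formulas \cite[Cors.~3.9, 4.5]{Gre22}.

\begin{corollary}\label{C:coeff}
For $i\geq0$, the $k$th row of $Q_i^{(-i)}$ is $\delta_0^M(\tau^{-i}(g_k))^\top$, and the $k$th column of $P_i$ is $\delta_0^N(\sigma^{-i}(h_k))$. \qed
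\end{corollary}

We identify an element of $M^d$ with the square matrix having its components as rows, and an element of $N^d$ with the square matrix having its components as columns. For $V\in M^d$ we then have $\delta^M_{1,\bz}(V)=V(\bz)$, with $\delta^M_{1,\bz}$ applied componentwise. For $V=(V_j)\in N^d$ we have $\delta_1^N(\bz^\top\!\cdot V)=V(\bz)$, where $\bz^\top\!\cdot V=\sum z_j\cdot V_j\in N$.

By Corollary \ref{C:coeff}, sums over the standard bases are ordinary matrix products. Namely, for $x,y\in A$, $U\in\Mat_d(L[\tau])$ and $i,r\geq0$,
\begin{align}
\sum_{k=1}^d\delta_0^M(\tau^{-i}(x\cdot g_k))\cdot\sigma^r(y\cdot Uh_k)&=\phi_y\,U\tau^rQ_i^{(-i)}d[x]\in N^d,\label{E:dict F}\\
\sum_{k=1}^d\delta_0^N(\sigma^{-i}(x\cdot h_k))\cdot\tau^r(y\cdot g_kU)&=d[x]\,P_i\tau^rU\phi_y\in M^d.\label{E:dict G}
\end{align}
Here each summand is a vector of $d$ scalars acting on one element of $N$ or $M$.

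\begin{definition}
For $x,y\in A$ and $\bz\in L^d$, Green's pairings are the series
\begin{align*}
F(x,y;\bz)&=\sum_{i\geq0}\sum_{k=1}^d\delta_1^N\Big(\big(\delta_0^M(\tau^{-i}(x\cdot g_k))^\top\bz\big)\cdot\sigma^i(y\cdot h_k)\Big),\\
G(x,y;\bz)&=\sum_{i\geq0}\sum_{k=1}^d\delta_0^N(\sigma^{-i}(x\cdot h_k))\,\delta^M_{1,\bz}(\tau^i(y\cdot g_k)).
\end{align*}
\end{definition}

\begin{theorem}\label{T:pairings}
The partial sums of $F(x,y;\bz)$ and $G(x,y;\bz)$ over $i\leq r$ are the values at $\bz$ of
\[F_r=\phi_y\Exp_{\leq r}d[x]\in N^d\qquad\text{and}\qquad G_r=d[x]\Log_{\leq r}\phi_y\in M^d.\]
In particular $F$ always converges, and term by term we have $F(1,1;\bz)=\Exp(\bz)$ and $G(1,1;\bz)=\Log(\bz)$.
\end{theorem}

\begin{proof}
Take $U=I$ and $r=i$ in \eqref{E:dict F} and \eqref{E:dict G}, evaluate at $\bz$, and sum over $i$.
\end{proof}

\section{Truncation and the Product Formulas}\label{S:Product}
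Fix $x,y\in A$ and $b\in A\setminus\F_q$, and let $m$ be the degree of $\phi_b$ in $\tau$. In this section $bI$ stands for $(1\otimes b)I$. The matrix $bI-d[b]$ has determinant $(1\otimes b-b\otimes1)^d\neq0$, so it is invertible over $\Frac(B)$.

\begin{definition}
For $0\leq j<m$, put $\Theta_j^\sigma=(\phi_b)_{>j}\,\tau^{-j}$ and $\Theta_j^\tau=\tau^{-j}(\phi_b)_{>j}$. For $r\geq m$, put
\begin{align*}
\Delta^F_r&=\sum_{j=0}^{m-1}\sum_{k=1}^d\delta_0^M(\tau^{j-r}(x\cdot g_k))\cdot\sigma^r(y\cdot\Theta_j^\sigma h_k)\in N^d,\\
\Delta^G_r&=\sum_{j=0}^{m-1}\sum_{k=1}^d\delta_0^N(\sigma^{j-r}(x\cdot h_k))\cdot\tau^r(y\cdot g_k\Theta_j^\tau)\in M^d.
\end{align*}
\end{definition}

\begin{theorem}[Product formulas]\label{T:product}
For $\bz\in L^d$ we have
\begin{align*}
F(x,y;\bz)&=\lim_{r\to\infty}\delta_1^N\big(\bz^\top\!\cdot(bI-d[b]^\top)^{-1}\Delta_r^F\big),\\
G(x,y;\bz)&=\lim_{r\to\infty}\delta^M_{1,\bz}\big((bI-d[b])^{-1}\Delta_r^G\big),
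\end{align*}
the latter whenever either side converges. For $x=y=1$ the left-hand sides are $\Exp_\phi(\bz)$ and $\Log_\phi(\bz)$.
\end{theorem}

\begin{proof}
The functional equations \eqref{E:functional} hold in degrees at most $r$ for the truncated series. Only multiplication by $\phi_b$ can create terms of higher degree, so
\begin{align*}
\phi_b\Exp_{\leq r}-\Exp_{\leq r}d[b]&=(\phi_b\Exp_{\leq r})_{>r}=\sum_{j=0}^{m-1}\Theta_j^\sigma\,\tau^rQ_{r-j}^{(j-r)},\\
\Log_{\leq r}\phi_b-d[b]\Log_{\leq r}&=(\Log_{\leq r}\phi_b)_{>r}=\sum_{j=0}^{m-1}P_{r-j}\,\tau^r\Theta_j^\tau.
\end{align*}
Multiply the first line by $\phi_y$ on the left and $d[x]$ on the right, and the second line by $d[x]$ on the left and $\phi_y$ on the right. By \eqref{E:dict F} and \eqref{E:dict G}, the results are
\begin{align*}
\Delta_r^F&=\phi_bF_r-F_r\,d[b]=(bI-d[b]^\top)\cdot F_r,\\
\Delta_r^G&=G_r\phi_b-d[b]\,G_r=(bI-d[b])\cdot G_r.
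\end{align*}
The expressions under the limits are therefore $F_r(\bz)$ and $G_r(\bz)$, and Theorem \ref{T:pairings} applies.
\end{proof}

\begin{remark}
In \cite[Thm.~5.5]{Gre22}, the column $\Theta_j^\sigma h_k$ is written $\mathbf e_k^\top\Theta^*_{b,\sigma^{m-j}}\mathbf h$, and the row $g_k\Theta_j^\tau$ is written $\mathbf e_k^\top\Theta_{b,\tau^{m-j}}\mathbf g$. The vector $\bz$ of the first formula is printed there inside the double sum. We have moved it outside, because the $d\times d$ matrix has to act on $N^d$ before the contraction with $\bz$.
\end{remark}

\section{The Mellin Transform Formula}\label{S:Mellin}
We now take $A=\F_q[t]$ and $L=\C_\infty$. We write $\theta$ for the image of $t$ in $\C_\infty$, so that $B=\C_\infty[t]$ and $J=(t-\theta)$, and we let $\deg$ denote the negative of the valuation of $\C_\infty$, with $\deg\theta=1$. Put
\[\beta_i=\prod_{j=0}^{i-1}(t-\theta^{q^j}),\qquad \ell_i=\prod_{j=1}^{i}(\theta-\theta^{q^j}),\qquad D_i=\beta_i(\theta^{q^i}).\]
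If $n-1=\sum n_iq^i$ in base $q$, then $\Gamma(n)=\prod D_i^{n_i}$. The zeta value is $\zeta_A(n)=\sum a^{-n}$, summed over the monic $a\in\F_q[\theta]$. For a fixed choice of root,
\[\omega_C=(-\theta)^{1/(q-1)}\prod_{i\geq0}\Big(1-\frac t{\theta^{q^i}}\Big)^{-1},\qquad \tilde\pi=\big((\theta-t)\,\omega_C\big)\big|_{t=\theta}.\]
The function \eqref{E:W} is therefore
\begin{equation}\label{E:W product}
W=(t-\theta)^{n-1}\prod_{i\geq1}\Big(\frac{t-\theta^{q^i}}{\theta-\theta^{q^i}}\Big)^n=\lim_{i\to\infty}W_i,\qquad W_i=\frac{\beta_{i+1}^n}{(t-\theta)\,\ell_i^n},
\end{equation}
with uniform convergence on every disc.

The $n$-dimensional module $\phi=C^{\otimes n}$ is given by
\begin{equation}\label{E:Carlitz}
\phi_t(\bz)=(\theta z_1+z_2,\ \dots,\ \theta z_{n-1}+z_n,\ \theta z_n+z_1^q)^\top.
\end{equation}
Its motives are free over $\C_\infty[t]$ on $g_1$ and on $h_n$. Identifying both with $\C_\infty[t]$, we have
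\begin{align*}
g_k&=(t-\theta)^{k-1},& \tau(f)&=(t-\theta)^nf^{(1)},\\
h_k&=(t-\theta)^{n-k},& \sigma(f)&=(t-\theta)^nf^{(-1)}.
\end{align*}
In particular $\tau^i(g_k)=\beta_i^n\,(t-\theta^{q^i})^{k-1}$.

\begin{definition}\label{D:extension}
Suppose that $f=\sum_{i\geq0}\sum_{k=1}^nc_{i,k}\tau^i(g_k)$, where the sum over $i$ converges uniformly on every disc. As in \cite{Gre22}, we set
\[\delta^M_{1,\bz}(f)=\sum_{i\geq0}\sum_{k=1}^nc_{i,k}z_k^{q^i}\]
when this series converges. The $c_{i,k}$ are determined by the entire function $f$, since the partial sum over $i<r$ is the remainder of $f$ on division by $\beta_r^n$.
\end{definition}

For $f\in\C_\infty[t]$ and $\bz\in\C_\infty^n$ we write
\[\cL(f)=\sum_{i\geq0}\frac{f^{(i)}(\theta)}{\ell_i^n},\qquad f_\bz=\sum_{k=1}^nz_k(t-\theta)^{n-k}.\]
Thus $f_\bz$ is the only element of $N$ of degree less than $n$ with $\delta_1^N(f_\bz)=\bz$.

\begin{theorem}\label{T:log}
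For all $\bz\in\C_\infty^n$, the three series
\[\delta^M_{1,\bz}(W),\qquad p_n(\Log_{C^{\otimes n}}(\bz)),\qquad \cL(f_\bz)\]
agree term by term.
\end{theorem}

\begin{proof}
We have $W_0=g_n$. For $i\geq1$, the formula for a finite geometric series gives
\[W_i-W_{i-1}=\frac{\beta_i^n}{\ell_i^n}\cdot\frac{(t-\theta^{q^i})^n-(\theta-\theta^{q^i})^n}{t-\theta}=\sum_{k=1}^n\frac{(\theta-\theta^{q^i})^{n-k}}{\ell_i^n}\,\tau^i(g_k).\]
Summing over $i$ expands $W$ as in Definition \ref{D:extension}, with $c_{i,k}=h_k^{(i)}(\theta)/\ell_i^n$. So the first series agrees with the third. The map $p_n\circ\delta_0^N$ is evaluation at $t=\theta$, and $\sigma^{-i}(h_k)$ takes the value $c_{i,k}$ there. By Corollary \ref{C:coeff} the last row of $P_i$ is $(c_{i,1},\dots,c_{i,n})$, so the first series agrees with the second.
\end{proof}

We turn to zeta values. Put $\gamma_j=\prod_{l=1}^j(t^{q^j}-\theta^{q^l})$. The Anderson--Thakur polynomials $H_n$ (indexed as in \cite{Gre22}) and the special points $Z_n$ are defined by
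\begin{equation}\label{E:H}
\sum_{n\geq1}\frac{H_n}{\Gamma(n)|_{\theta=t}}X^{n-1}=\Big(1-\sum_{j\geq0}\frac{\gamma_j}{D_j|_{\theta=t}}X^{q^j}\Big)^{-1},\qquad Z_n=\delta_1^N(H_n).
\end{equation}
The next lemma and its method are due to Anderson and Thakur \cite[\S3.7]{AT90}, building on Carlitz \cite{Car35}.

\begin{lemma}\label{L:AT}
$H_n$ is an element of $\F_q[\theta,t]$ of total degree at most $\deg\Gamma(n)$, and
\[\frac{H_n^{(i)}(\theta)}{\ell_i^n}=\Gamma(n)\sum_{\substack{a\text{ monic}\\ \deg a=i}}\frac1{a^n}\qquad(i\geq0).\]
In particular $\cL(H_n)=\Gamma(n)\zeta_A(n)$.
\end{lemma}

\begin{proof}
If $n-1=\sum e_jq^j$ with any $e_j\geq0$, then $\prod D_j^{e_j}$ divides $\Gamma(n)$, as one sees by carrying digits and using $D_j^q\mid D_{j+1}$. Also, $\gamma_j$ has total degree $\deg D_j$. Expanding \eqref{E:H} gives the first claim.

For the Carlitz module, Corollary \ref{C:coeff} gives $\exp_C=\sum D_j^{-1}\tau^j$ and $\log_C=\sum\ell_j^{-1}\tau^j$. For $a\in\F_q[\theta]$, the coefficient of $\tau^i$ in $C_{a(t)}=\exp_C\,a\,\log_C$ is thus $E_i(a)$, where
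\[E_i(X)=\sum_{j=0}^i\frac{X^{q^j}}{D_j\,\ell_{i-j}^{q^j}}.\]
This coefficient is $1$ if $a$ is monic of degree $i$, so these $q^i$ polynomials $a$ are all the roots of $1-E_i(X)$. Logarithmic differentiation of $1-E_i(\ell_iX)$ yields
\[\frac1{1-E_i(\ell_iX)}=\sum_a\frac{\ell_i}{a-\ell_iX}=\sum_{n\geq1}\Big(\ell_i^n\sum_a\frac1{a^n}\Big)X^{n-1}.\]
Finally, $\gamma_j^{(i)}(\theta)$ equals $(\ell_i/\ell_{i-j})^{q^j}$ for $j\leq i$ and vanishes for $j>i$. So the left-hand side is the series \eqref{E:H}, with its coefficients twisted $i$ times and evaluated at $t=\theta$.
\end{proof}

Put $\kappa=nq/(q-1)$, so that $\deg\ell_i^n=\kappa(q^i-1)$. If a nonzero $f\in\F_q[\theta,t]$ has leading term $c(t)\theta^e$ as a polynomial in $\theta$, then
\begin{equation}\label{E:degree}
\deg\frac{f^{(i)}(\theta)}{\ell_i^n}=(e-\kappa)q^i+\kappa+\deg_tc\qquad\text{for all large }i.
\end{equation}

\begin{corollary}\label{C:zeta}
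The formula $\delta^M_{1,Z_n}(W)=\Gamma(n)\zeta_A(n)$ holds in each of the following cases:
\begin{enumerate}
\item $\deg\Gamma(n)<\kappa$;
\item $(q-1)\nmid n$ and the left-hand side converges.
\end{enumerate}
\end{corollary}

\begin{proof}
Divide in $\F_q[\theta][t]$ to get $H_n=R+(t-\theta)^nS$ with $\deg_tR<n$. The polynomial $R+S^{(1)}=H_n+(1-\sigma)(S^{(1)})$ has the same image under $\delta_1^N$ as $H_n$, and has smaller degree in $t$ if $S\neq0$. Repeating this step, we arrive at
\[f_{Z_n}=H_n+(1-\sigma)(v)\qquad\text{with }v\in\F_q[\theta,t].\]
The series $\cL(\sigma(v))$ is the series $\cL(v)$ preceded by a zero term. Hence $\cL((1-\sigma)(v))$ telescopes, and Theorem \ref{T:log} and Lemma \ref{L:AT} give
\[\delta^M_{1,Z_n}(W)=\Gamma(n)\zeta_A(n)+\lim_{i\to\infty}\frac{v^{(i)}(\theta)}{\ell_i^n},\]
where each side converges if the other does. By \eqref{E:degree}, it is enough to show that $\deg_\theta v<\kappa$.

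In case (1), the total degree of $S$ is less than $\kappa-n=\kappa/q\leq n$. So a single step suffices, $v=S^{(1)}$, and $\deg_\theta v<\kappa$. In case (2), convergence and \eqref{E:degree} force $\deg_\theta v\leq\kappa$, and $\kappa$ is not an integer.
\end{proof}

Case (1) contains all $n\leq q^2$, since then $\deg\Gamma(n)=n_1q<n$.

To complete the analogy with \eqref{E:classical}, we write $W$ in terms of the exponential. This is a standard calculation with Anderson generating functions \cite[\S2.5]{AT90}. Let $\TT$ be the ring of power series in $t$ that converge for $|t|\leq1$, and extend $\phi_t$ and $\Exp$ to $\TT^n$ by twisting coefficients. As in \cite{Gre22}, let $\Pi_n$ be the period of $C^{\otimes n}$ with last coordinate $\tilde\pi^n$ (see \cite[Cor.~2.5.8]{AT90}), and put
\[\bu=(d[t]-tI)^{-1}\Pi_n\in\TT^n,\qquad u=p_n(\bu)=\frac{\tilde\pi^n}{\theta-t}.\]

\begin{lemma}\label{L:AGF}
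We have $p_1(\Exp(\bu))=(-1)^{n-1}\omega_C^n$, and so $W=u/p_1(\Exp(\bu))$.
\end{lemma}

\begin{proof}
The vector $\bw=\Exp(\bu)$ satisfies $\phi_t(\bw)-t\bw=\Exp(\Pi_n)=0$. By \eqref{E:Carlitz}, this means that $w_k=(t-\theta)^{k-1}w_1$ and $w_1^{(1)}=(t-\theta)^nw_1$. The unit $\omega_C^n$ of $\TT$ satisfies the last equation too. Hence $a=w_1/\omega_C^n$ is fixed by twisting, so $a\in\F_q[t]$. Now $\bw-\bu=\sum_{i\geq1}Q_i\bu^{(i)}$ is analytic for $|t|\leq|\theta|$. Evaluating $(\theta-t)w_n$ at $t=\theta$ therefore gives $\tilde\pi^n=(-1)^{n-1}a(\theta)\tilde\pi^n$, and $a=(-1)^{n-1}$.
\end{proof}

\begin{remark}
In \cite[Cor.~5.11]{Gre22} this quotient is written $(-1)^{n-1}u/p_n(\Exp(\bu))$, with the denominator standing for $\omega_C^n$. Lemma \ref{L:AGF} gives the index and sign that match the coordinates \eqref{E:Carlitz}. For $n=1$ there is no difference.
\end{remark}

\begin{remark}\label{R:all n}
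Write $H_n=\sum_ja_jt^j$ with $a_j\in\F_q[\theta]$, and put $\bz_j=(0,\dots,0,a_j)^\top$. Since $\cL(H_n)$ converges, \eqref{E:degree} shows that $\deg a_j<\kappa$ for all $j$, so each $\cL(a_j)$ converges. Theorem \ref{T:log} then gives, for every $n\geq1$,
\[\Gamma(n)\zeta_A(n)=\sum_j\theta^j\cL(a_j)=\sum_j\theta^j\,\delta^M_{1,\bz_j}(W).\]
This is a formula of the kind anticipated in \cite[Rem.~5.12]{Gre22}.
\end{remark}

\section{The Exceptional Cases}\label{S:Exceptional}
In this section we show that Corollary \ref{C:zeta} covers every case in which \eqref{E:Mellin} holds. For $\bz\in\C_\infty^n$, put $\nu(\bz)=\max_k\deg(\theta^{n-k}z_k)$. We use two published facts. The series $\Log_{C^{\otimes n}}(\bz)$ converges if $\nu(\bz)<\kappa$ \cite[Prop.~2.4.3]{AT90}, and $Z_n$ is a torsion point of $C^{\otimes n}$ if $(q-1)\mid n$ (\cite[Cor.~3.8.4]{AT90}; see also \cite{Yu91}).

By the first fact, the convergence hypothesis of Theorem \ref{T:intro} is automatic in case (1) of Corollary \ref{C:zeta}, where $f_{Z_n}=R+S^{(1)}$ has total degree less than $\kappa$.

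\begin{proposition}\label{P:exceptional}
If $(q-1)\mid n$, then $\Log_{C^{\otimes n}}$ converges at $Z_n$ and $\deg\delta^M_{1,Z_n}(W)<\kappa$. If moreover $\deg\Gamma(n)\geq\kappa$, then \eqref{E:Mellin} is false.
\end{proposition}

\begin{proof}
Given $\bz$, put $y_k=\theta^{n-k}z_k$ for $k\leq n$, and $y_{n+1}=z_1^q/\theta$. Applying $\phi_t$ replaces $y_k$ by $\theta(y_k+y_{k+1})$ for $k\leq n$, and
\[\deg y_{n+1}-(\kappa-1)=q\big(\deg y_1-(\kappa-1)\big).\]
Suppose that $\nu(\bz)>\kappa-1$. The last equation shows that $y_1,\dots,y_{n+1}$ do not all have degree $\nu(\bz)$, although one of them does. So some $y_k+y_{k+1}$ has degree at least $\nu(\bz)$, and $\nu(\phi_t(\bz))\geq\nu(\bz)+1$. By induction, the orbit of $\bz$ under $\phi_t$ is infinite.

The torsion point $Z_n$ has a finite orbit, so $\nu(Z_n)\leq\kappa-1$ and the logarithm converges at $Z_n$. The $i$th term of $\cL(f_{Z_n})=\delta^M_{1,Z_n}(W)$ has degree at most $q^i(\kappa-1)-\kappa(q^i-1)\leq\kappa-1$. The last assertion follows because $\deg\zeta_A(n)=0$.
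\end{proof}

Theorem \ref{T:log}, Corollary \ref{C:zeta} and Proposition \ref{P:exceptional} together prove Theorem \ref{T:intro}.

\begin{example}
Let $q=2$. The first exceptional case is $n=9$, where $\Gamma(9)=D_3$ has degree $24$ and $\kappa=18$. For $n=16$ one can see the failure of \eqref{E:Mellin} without the two facts quoted above. The power sums in Lemma \ref{L:AT} are the $16$th powers of those for $n=1$, so $H_{16}^{(i)}(\theta)=\Gamma(16)$ for all $i$. Thus $H_{16}=\Gamma(16)|_{\theta=t}$, which has degree $34$. Let $\rho\in\F_2[t]$ be its remainder modulo
\[(t^2+t)^{16}=(1-\sigma)\big((t+\theta^2)^{16}\big).\]
Then $Z_{16}=\delta_1^N(\rho)$ and $\deg_t\rho<32=\kappa$. The argument for Corollary \ref{C:zeta}(1), applied to $\rho$, gives
\[\delta^M_{1,Z_{16}}(W)=\cL(\rho)=\rho(\theta)\,\zeta_A(16)\neq\Gamma(16)\,\zeta_A(16).\]
\end{example}

\end{document}
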